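\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\e}{{\rm e}}
\newcommand{\U}{{\cal U}}
\newcommand{\W}{{\cal W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Nucleation of naked singularities from a compact region
in dynamical $p$-brane systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maeda and Uzawa [Phys.\ Rev.\ D 93, 044003 (2016)] found a naked singularity
that enters the dynamical $p$-brane background from infinity. We prove that
two or more branes can also produce a locally naked singularity from a compact
region of analytic initial data, and that a single brane cannot. We determine
the Cauchy horizon for any arrangement of branes, and the exact threshold for
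this nucleation when the branes lie in a hyperplane. For two M5-branes of mass
parameter $M$, separation $\ell$ and collapse rate $\gamma$, the condition is
$\gamma^2\ell^5\ge1536M$. The same singularity forms from smooth, brane-free
data that are either closed, or Kaluza-Klein asymptotically flat with no
trapped surfaces. We also prove that the violation of cosmic censorship
survives when the extremal throats are replaced by smooth Einstein-Rosen
bridges, with or without a dilaton.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Time-dependent versions of the extremal $p$-brane were obtained in
\cite{GLP,KU,BSU}, building on the cosmological multi-black-hole solutions of
\cite{KT,MS}. Such solutions have served as tests of cosmic censorship
\cite{P69,P79} since the work of Brill {\it et al.}~\cite{BHKT} and of Horne
and Horowitz \cite{HH}. For $p$-branes the test was carried out by Maeda and
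Uzawa \cite{MU}. They integrated the radial null geodesics of a single brane
numerically and found a visible singularity that moves in from infinity. Since
the M5-brane has smooth initial data, they concluded that it violates
censorship.

That example has two weaknesses. The singularity comes from infinity, so it
can be blamed on the asymptotics of a collapsing universe. Also, the data
contain an extremal throat, which is itself singular when the dilaton is
nontrivial. The non-extremal case was left open in \cite{HH,MU}. The present
paper addresses both points. Our main result is that a naked singularity
nucleates at a saddle point between the branes, and that both its formation
and its visibility are determined by a compact part of the data.

The closest precedent for this mechanism is Ori's time machine \cite{Ori05}.
Its core is a quotient of a pp-wave, of the type related to dynamical branes
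by duality in \cite{GLP}. Ori showed that, for a sufficiently weak quadratic
saddle, a closed null geodesic lies on the boundary of the development of a
compact set. We take this notion of compactness from him. His core has no
curvature singularity. The splitting of the brane singularity at a saddle was
described in \cite{GLP,MU}, but not its causal relation to the data.

Naked singularities have also been constructed with scalar fields
\cite{Chr,RT}, with fluids \cite{GHJ} and in vacuum \cite{AZ,RSR,Cic}. Several
of these are visible from infinity, which we do not claim for ours. On the
other hand, the solutions of \cite{Chr,RSR} have limited differentiability,
while those studied here are analytic, are given in closed form, and include
solutions of eleven-dimensional supergravity.

Section~\ref{sec:bg} recalls the backgrounds. In Sec.~\ref{sec:geo} we locate
the Cauchy horizon, prove the nucleation criterion, and show that the horizon
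survives any change of the data in a bounded region. In Sec.~\ref{sec:data} we
construct complete smooth data without extremal branes. Section~\ref{sec:disc}
discusses the scope of the results. Appendix~\ref{app:con} gives the
constraint equations, and Appendix~\ref{app:shell} solves them across a shell.

\section{Dynamical brane backgrounds}
\label{sec:bg}

We work in $D$ dimensions with the Lagrangian
\begin{equation}
{\cal L}=R-\frac12(\partial\phi)^2-\frac{\e^{c\phi}}{2(p+2)!}F_{(p+2)}^2\,,
\label{lag}
\end{equation}
and use the constants
\begin{equation}
n=D-p-1,\quad m=n-2,\quad a=-\frac{m}{D-2},\quad b=a+1,\quad c^2=4-2mb\ge0 .
\end{equation}
The solution with $N$ branes is \cite{GLP,BSU,MU}
\begin{subequations}
\label{sol}
\begin{gather}
ds^2=h^a(-dt^2+dx^2)+h^b\,dy^2,\qquad \e^\phi=h^{c/2},\qquad
F=d(h^{-1})\wedge dt\wedge d^px,\\
h=h_1(y)-\gamma t,\qquad h_1(y)=\sum_{l=1}^N\frac{M_l}{|y-y_l|^m}\,.
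\end{gather}
\end{subequations}
Here $M_l>0$, and $\gamma>0$ is the constant $-c_0$ of \cite{MU}. The
coordinate $x$ lies in $\R^p$ or $T^p$, and $y$ lies in
$Y=\R^n\setminus\{y_1,\dots,y_N\}$. The spacetime is the region $h>0$. The
symbols $\nabla$, $\triangle$ and $|\cdot|$ refer to the flat metric $dy^2$.

We assume throughout that $p\ge2$ and $n\ge4$. (For $n=3$ each brane is
already a timelike singularity \cite{MU}.) The M2-brane has $(p,n,c)=(2,8,0)$,
and the M5-brane has $(5,5,0)$ with $F$ dual to the four-form. The
Chern-Simons source vanishes for (\ref{sol}) and for all the data constructed
below, so in these two cases our results hold in eleven-dimensional
supergravity.

Fix $t_0<0$ and let $\Sigma$ be the surface $t=t_0$. The data on $\Sigma$ are
analytic, and for $c=0$ they are complete. We consider only the region
$t\ge t_0$. We use the standard fact that smooth data satisfying the
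constraints have a unique maximal globally hyperbolic development (MGHD), into
which every globally hyperbolic development of an open subset of the data
embeds \cite{CBG,CB}.

For $c=0$ the Ricci scalar vanishes wherever $\nabla h_1=0$, so we need
another measure of curvature. The metric is a warped product with flat
$x$-fibres. Hence $\partial_{x^1}\wedge\partial_{x^2}$ is an eigenvector of
the Riemann operator, and $\partial_{x^1}$ is an eigenvector of the Ricci
operator. The corresponding sectional curvature and Ricci eigenvalue are
\[
{\cal K}=-\frac{a^2}{4}\,g^{MN}\partial_M\ln h\,\partial_N\ln h,\qquad
R^1{}_1=-\frac a2\,\Box\ln h=\frac a2\,h^{-2-b}|\nabla h_1|^2 .
\]
They satisfy
\begin{equation}
{\cal K}+\frac a2R^1{}_1=\frac{a^2\gamma^2}{4h^{2+a}}\,.
\label{curv}
\end{equation}
The eigenvalues of a matrix are controlled by the traces of finitely many of
its powers. Therefore the polynomial curvature invariants cannot all stay
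bounded along any sequence of points with $h\to0$.

\section{Geometry of the multi-centre background}
\label{sec:geo}

\subsection{The Cauchy horizon}
\label{sec:ch}

For a piecewise $C^1$ path $y:[0,\infty)\to Y$ we set
\begin{equation}
L=\frac14|y'|^2+h_1(y),\qquad J[y]=\int_0^\infty\e^{-\gamma s}L\,ds,\qquad
u(\bar y)=\inf_{y(0)=\bar y}J[y]\,.
\end{equation}
This is a discounted problem of optimal control \cite{BC}, whose
Hamilton-Jacobi equation is $\gamma u+|\nabla u|^2=h_1$. We need only
elementary properties of $u$. Joining two paths gives
\begin{equation}
u(y(0))\le\int_0^s\e^{-\gamma s'}L\,ds'+\e^{-\gamma s}u(y(s))\,.
\label{dpp}
\end{equation}
Applied to short segments, this shows that $u$ is locally Lipschitz. Moreover,
\begin{equation}
0\le\gamma u\le h_1,\qquad
\gamma u(y)<h_1(y)\quad{\rm if}\quad\nabla h_1(y)\ne0 .
\label{gap}
\end{equation}
Indeed, the constant path has $J=h_1/\gamma$, and its first variation is
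nonzero when $\nabla h_1\ne0$.

\begin{theorem}
\label{th:ch}
The future part of the MGHD of $\Sigma$ is $\U=\{t_0\le t<u(y)\}$, and the
Cauchy horizon in (\ref{sol}) is $\{t=u(y),\ h>0\}$. Every point with $t>u(y)$
receives a causal signal from the singularity $h=0$.
\end{theorem}

\pf Parametrize a past-directed causal curve so that $t'=-2h$. Causality
requires $|x'|^2+h|y'|^2\le4h^2$, and so $-t'\ge h+|y'|^2/4=L-\gamma t$.
Integration gives
\begin{equation}
t(0)\ge\int_0^s\e^{-\gamma s'}L\,ds'+\e^{-\gamma s}t(s)\,.
\label{causal}
\end{equation}
Conversely, given a path $y(s)$ and a value $t(0)$, define its {\it lift} by
keeping $x$ fixed and solving $-t'=h+|y'|^2/4$. Then (\ref{causal}) is an
equality. Since $h+|y'|^2/4\ge\sqrt h\,|y'|$, the lift is a past-directed
causal curve as long as $h>0$. For both kinds of curve, (\ref{dpp}) and
(\ref{causal}) give
\begin{equation}
u(y(s))-t(s)\ge\e^{\gamma s}\delta,\qquad \delta=u(y(0))-t(0)\,.
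\label{grow}
\end{equation}

Suppose $\delta>0$. A past-directed causal curve then stays in $t<u$, and
$h\ge\gamma\delta$ on it by (\ref{gap}). We also have
$h\ge h_1-\gamma t(0)$. Since $m\ge2$, it follows that
$\sqrt h\ge C(1+\sum_l|y-y_l|^{-1})$ for some $C>0$. This lower bound is the
conformal factor of a complete metric on $Y$. Because $|dx|\le|dt|$ and
$\sqrt h\,|dy|\le|dt|$, the curve has finite coordinate length and stays in a
compact part of the spacetime while $t\ge t_0$. If it is inextendible, it
reaches $\Sigma$. Thus $\U$ is a globally hyperbolic development of $\Sigma$.

Suppose $\delta<0$. Lift a path with $J<t(0)$. Then
$t(s)\ge\e^{\gamma s}(t(0)-J)$ grows without bound. Since $t$ decreases while
$h>0$, the lift must reach $h=0$, and it does so at a positive $t$. This
proves the statements about the horizon and the singularity.

For maximality, take $0<\delta<|t_0|/2$ and lift a path with
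$J<u(y(0))+\delta$. Then $t(s)>-2\delta\e^{\gamma s}$, so the lift stays in
$\U$ up to $s=\gamma^{-1}\ln(|t_0|/2\delta)$. Since $h\le-t'$, it passes
through a point where
\begin{equation}
h\le\frac{\gamma\,(t(0)-t_0)}{\ln(|t_0|/2\delta)}\,.
\label{small}
\end{equation}
Now suppose that points $q_j\in\U$ converge in the MGHD to a point outside
$\U$. By global hyperbolicity their causal pasts lie in one compact set. These
pasts contain the lines of constant $(x,y)$ below $q_j$, so the $(x_j,y_j)$
stay in a compact subset of $\Sigma$. Hence $t_j$ is bounded and
$u(y_j)-t_j\to0$. By (\ref{small}) and (\ref{curv}), the curvature is then
unbounded on a compact set, which is impossible. \eop

By (\ref{gap}), the Cauchy horizon is never empty. At a point of $h=0$ with
$\nabla h_1\ne0$, the straight line in the direction
$(dt,dy)=(1,C\nabla h_1)$, with $C|\nabla h_1|^2>\gamma$, enters $h>0$ and is
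initially timelike. This establishes analytically, for any number of branes,
the visible timelike singularity found in \cite{MU}.

\subsection{The singularity between the branes}
\label{sec:nuc}

All the singular points just described lie strictly beyond the Cauchy horizon,
where the data no longer determine the solution. We now ask for more. We say
that a naked singularity {\it nucleates} if there are a regular point $q$ and
a compact set $S_0\subset\Sigma$ such that
\begin{itemize}
\item[(N1)] the chronological past $I^-(q)$ lies in the domain of dependence
$D^+(S_0)$;
\item[(N2)] $I^-(q)$ contains a future-incomplete timelike geodesic along
which the curvature diverges.
\end{itemize}
Condition (N2) is Penrose's notion of a locally naked singularity \cite{P79}.
Condition (N1) says that nothing outside $S_0$ can affect either the
singularity or an observer approaching $q$. The criterion involves the
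function
\begin{equation}
\Gamma(y)=8m\sum_l\frac{M_l}{|y-y_l|^n}\,.
\end{equation}

\begin{theorem}
\label{th:nuc}
{\rm(i)} For $N=1$ no naked singularity nucleates.

{\rm(ii)} For $N\ge2$ the function $h_1$ has a largest critical value $h_*$. A
naked singularity nucleates whenever
$\gamma^2\ge\max\{\Gamma(y):h_*\le h_1(y)\le2h_*\}$.

{\rm(iii)} Suppose that the $y_l$ lie in a hyperplane, as they always do for
$N\le n$. Then a naked singularity nucleates if and only if
\begin{equation}
\gamma^2\ge\Gamma(y_0)
\label{crit}
\end{equation}
at some critical point $y_0$ of $h_1$. In that case the singular geodesic can
be taken to be $y=y_0$, which ends at $t_*=h_1(y_0)/\gamma$.
\end{theorem}

Dilating the positions $y_l$ by a factor $\lambda$ multiplies the bound in
(ii) by $\lambda^{-n}$. So every arrangement of two or more branes nucleates a
singularity once it is spread widely enough. Two branes at separation $\ell$
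have a single critical point, and (\ref{crit}) becomes
\begin{equation}
\gamma^2\ell^n\ge8m\,\frac{(\mu_1+\mu_2)^{n+1}}{\mu_1\mu_2}\,,\qquad
\mu_l=M_l^{1/(n-1)} .
\label{two}
\end{equation}
For two equal M5-branes this is $\gamma^2\ell^5\ge1536M$.

The proof uses the Euler-Lagrange equation of $J$ and an associated energy,
\begin{equation}
\eta''=\gamma\eta'+2\nabla h_1(\eta),\qquad
\gamma\tau=h_1(\eta)-\frac14|\eta'|^2 .
\label{el}
\end{equation}
Along a solution, $\tau'=-|\eta'|^2/2$ and
$-(\e^{-\gamma s}\tau)'=\e^{-\gamma s}L$. The curve $(t,x,y)=(\tau,0,\eta)$
has $h=|\eta'|^2/4$, and it is null wherever $\eta'\ne0$.

Call a solution on a half-line {\it bounded} if $(\eta,\eta')$ stays in a
compact subset of $Y\times\R^n$. Then $\tau$ is bounded, so
$\int|\eta'|^2ds<\infty$. As $\eta''$ and $\eta'''$ are also bounded, $\eta'$
and $\eta''$ tend to zero. Hence every bounded solution accumulates at a
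critical point of $h_1$.

\begin{lemma}
\label{lem:ray}
Let $\eta$ be a nonconstant bounded solution on $[0,\infty)$ such that
\begin{equation}
\int_0^\infty s\,\max\{\Gamma(\eta(s))-\gamma^2,\,0\}\,ds\le4 .
\label{hardy}
\end{equation}
Then $q=(\tau(0),0,\eta(0))$ is a regular point satisfying {\rm(N1)} and
{\rm(N2)}.
\end{lemma}

\pf The function $\xi\mapsto\xi^{-m/2}$ lies above its tangent at
$\xi=|\eta-y_l|^2$. Evaluating it at $\xi=|\eta+v-y_l|^2$ and summing over
$l$, we obtain
\begin{equation}
h_1(\eta+v)\ge h_1(\eta)+\nabla h_1(\eta)\cdot v-\frac1{16}\Gamma(\eta)|v|^2
\label{parab}
\end{equation}
for every $v$, however large. Let $y=\eta+v$ be any path with $v(0)=0$, and
put $z=\e^{-\gamma s/2}v$. We insert (\ref{parab}) in the action. By
(\ref{el}), the terms linear in $v$ are the derivative of
$\frac12\e^{-\gamma s}\eta'\cdot v$. Also,
$\e^{-\gamma s}|v'|^2=|z'|^2+\frac\gamma2(|z|^2)'+\frac{\gamma^2}4|z|^2$.
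Therefore
\begin{align}
\int_0^s\e^{-\gamma s'}L\,ds'\ \ge\ &\tau(0)
+\e^{-\gamma s}\Big[\frac\gamma8|v|^2+\frac12\eta'\cdot v-\tau\Big](s)
\nonumber\\
&+\int_0^s\Big[\frac14|z'|^2+\frac{\gamma^2-\Gamma(\eta)}{16}|z|^2\Big]ds' .
\label{key}
\end{align}
The last integral is nonnegative, by (\ref{hardy}) and the bound
$|z(s')|^2\le s'\int_0^s|z'|^2$.

The bracket on the first line of (\ref{key}) is bounded below uniformly in $s$
and $v$. Letting $s\to\infty$ gives $J[y]\ge\tau(0)=J[\eta]$, so that
$u(\eta(0))=\tau(0)$. The hypotheses are preserved by forward shifts of $s$,
and so $u(\eta(s))=\tau(s)$ for all $s$. If $\eta'$ vanished somewhere, we
would have $\gamma u=h_1$ there. That point would be critical by (\ref{gap}),
and $\eta$ would be constant. Thus $(\tau,0,\eta)$ is a null curve of regular
points lying on the Cauchy horizon.

Take any past-directed causal curve from $q$. Combining (\ref{causal}) with
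(\ref{key}), we find
\begin{equation}
\frac\gamma8|v|^2+\frac12\eta'\cdot v\le\tau(s)-t(s)\le\tau(0)-t_0 .
\label{tube}
\end{equation}
This bounds $|y|$ uniformly over all such curves, and $|x|\le\tau(0)-t_0$. The
curves also stay uniformly away from the branes, because
$\sqrt h\,|dy|\le|dt|$, $h\ge h_1-\gamma\tau(0)$ and $m\ge2$. Hence they meet
$\Sigma$ inside a compact set $S_0$. Any point of $I^-(q)$ is in the past of a
point slightly below $q$, so it lies in $\U$ by (\ref{grow}).
Theorem~\ref{th:ch} now gives (N1).

Finally, choose $s_j\to\infty$ such that $\eta(s_j)$ converges to a critical
point $y_0$. Then $\tau$ decreases to $t_*=h_1(y_0)/\gamma$. The line $x=0$,
$y=y_0$ is a timelike geodesic because $\nabla h_1(y_0)=0$. It reaches $h=0$
in the finite proper time $\int h^{a/2}dt$, and the curvature diverges along
it by (\ref{curv}). For $t<\tilde t<t_*$ and large $j$, the point
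$(\tilde t,0,\eta(s_j))$ lies in the open set $I^+(t,0,y_0)$. It also lies
directly below $(\tau(s_j),0,\eta(s_j))$, which is in the causal past of $q$.
So the whole geodesic lies in $I^-(q)$. \eop

\noindent{\it Proof of Theorem~\ref{th:nuc}.}
Suppose that $\gamma u<h_1$ on all of $Y$. For compact $S_0$, the set
$D^+(S_0)$ lies in $\{(x,y)\in S_0,\ t_0\le t\le u(y)\}$. This is a compact
subset of $h>0$, so there is no nucleation. Part (i) follows from (\ref{gap}),
since $h_1$ has no critical point for $N=1$.

In case (iii), every critical point $y_0$ lies in the convex hull of the
branes, and hence in the hyperplane. The second derivative of $h_1$ at $y_0$
along the unit normal $\hat n$ is therefore $-\Gamma(y_0)/8$. For a smooth
function $z$ of compact support in $(0,\infty)$,
\[
J[y_0+\lambda\e^{\gamma s/2}z\hat n]=\frac{h_1(y_0)}\gamma
+\lambda^2\int\Big[\frac14z'^2+\frac{\gamma^2-\Gamma(y_0)}{16}z^2\Big]ds
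+O(\lambda^3).
\]
If $\gamma^2<\Gamma(y_0)$, a slowly varying $z$ makes the integral negative,
and then $\gamma u(y_0)<h_1(y_0)$. If this happens at every critical point,
there is no nucleation.

Conversely, assume (\ref{crit}). The Hessian of $h_1$ at $y_0$ is traceless
and nonzero, so it has an eigenvalue $\lambda_+>0$. The linearization of
(\ref{el}) then has the negative exponent
$(\gamma-\sqrt{\gamma^2+8\lambda_+})/2$. The stable manifold theorem gives a
nonconstant solution with $(\eta,\eta')\to(y_0,0)$ exponentially. Since
$\Gamma(\eta)-\gamma^2\le C|\eta-y_0|$, condition (\ref{hardy}) holds after
any sufficiently large shift of $s$. Lemma~\ref{lem:ray} completes (iii).

For (ii), note that $\nabla h_1/|\nabla h_1|$ has degree $(-1)^n$ on a large
sphere, and also on a small sphere around each brane. For $N\ge2$ the critical
set is therefore nonempty. It is also compact, so $h_*$ exists and is attained
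at some $y_*$. A nonconstant harmonic function has no local maximum, and so
there are points $\bar y_j\to y_*$ with $h_*<h_1(\bar y_j)<2h_*$.

We use a limiting argument familiar from dissipative mechanics. Solve
(\ref{el}) towards decreasing $s$, starting from rest at $\bar y_j$. In this
direction $\tau$ increases, so
\[
h_1(\eta)\ge h_1(\bar y_j)+\frac14|\eta'|^2 .
\]
The solution must reach the level $h_1=2h_*$. Otherwise it would be bounded,
and would accumulate at a critical point of value greater than $h_*$. Shift
$s$ so that the first arrival is at $s=0$. We obtain solutions on intervals
$[0,s_j]$ with $h_*\le h_1\le2h_*$ and $|\eta'|^2\le4h_*$. Here $s_j\to\infty$,
because $y_*$ is an equilibrium. A subsequence converges to a bounded solution
on $[0,\infty)$. It starts on the noncritical level $2h_*$, so it is not
constant. The integrand of (\ref{hardy}) vanishes along it, and
Lemma~\ref{lem:ray} applies. \eop

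\subsection{Changing the data in a bounded region}
\label{sec:pers}

Horne and Horowitz observed that perturbations of compact support should not
affect a singularity that comes from infinity \cite{HH}. The following
quantitative version can also protect the nucleated singularity.

Let $Z\subset\R^n$ be compact; it may contain branes. Choose a compact set
$O\supset Z$ and a time $t_1>0$ such that
\begin{equation}
h_1\ge\gamma t_1\ \ {\rm on}\ O\cap Y,\qquad
{\rm dist}(Z,\R^n\setminus O)>2\sqrt{(t_1-t_0)/\gamma}\,.
\label{buffer}
\end{equation}
A large ball and a small $t_1$ always meet these conditions.

\begin{theorem}
\label{th:pers}
Replace the data over $Z$ by any data, of any topology, such that the result
is a smooth solution of the constraints. Then the new MGHD has a proper
extension, as a smooth solution, that contains the region
$\W=\{t_0<t<t_1,\ y\notin O,\ h>0\}$ of (\ref{sol}). In particular, it has a
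Cauchy horizon and a visible curvature singularity.
\end{theorem}

\pf In (\ref{sol}) we have $h\ge\gamma(t_1-t)$ over $O$. A past-directed
causal curve from $\W$ therefore covers a distance of at most
$\int_{t_0}^{t_1}dt/\sqrt{\gamma(t_1-t)}=2\sqrt{(t_1-t_0)/\gamma}$ inside $O$,
and never reaches $Z$. Hence the past of $\W\cap\U$ is a development of
unchanged data, and it embeds in the new MGHD.

Attach $\W$ to the MGHD along $\W\cap\U$. The result could fail to be
Hausdorff only if a sequence in $\W\cap\U$ converged both in the MGHD and to a
point of $\W$ with $t=u(y)$. This is excluded by (\ref{small}) and
(\ref{curv}), as in Theorem~\ref{th:ch}. For large $|y|$ we have
$\gamma u<h_1<\gamma t_1$, so $\W$ crosses the horizon and reaches the timelike
singularity. \eop

\section{Smooth initial data without extremal branes}
\label{sec:data}

We now take $x\in T^p$ and specialize to two light branes:
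\begin{equation}
\gamma=1,\qquad h_1=\ep P,\qquad P=|y-7e_1|^{-m}+|y+7e_1|^{-m},\qquad
t_0=\ep P(0)-1 ,
\label{light}
\end{equation}
where $e_1$ is a unit vector. On $\Sigma$ we have $h=1+\ep Q$, with
$Q=P-P(0)$. For small $\ep$, condition (\ref{crit}) holds at $y_0=0$, and
$t_*-t_0=1$. By shifting $s$ we can make $\eta$, $\eta'$ and $\tau(0)-t_*$ as
small as we wish. Since $\sqrt8<3$, the bound (\ref{tube}) then confines the
causal past of $q$ to a compact subset of $|y|<3$. We call the data on
$|y|\le3$ the {\it core}.

The MGHD of any data containing the core contains $I^-(q)$. It therefore
contains the singular geodesic. It also contains the world line of an observer
who has that whole geodesic in his past, and along which all fields remain
regular up to its endpoint $q$.

\begin{theorem}
\label{th:data}
For all sufficiently small $\ep>0$, the core is contained in complete smooth
initial data for (\ref{lag}) of each of the following kinds.

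{\rm(a)} Data on the closed manifold $T^{D-1}$.

{\rm(b)} Data on $T^p\times\R^n$ with no closed trapped surface. Outside a
compact set they coincide with a static slice of the product of $T^p$ and the
$(n+1)$-dimensional Schwarzschild solution.

{\rm(c)} Data that coincide with those of (\ref{light}) outside the unit balls
around the branes. Each throat is replaced by an Einstein-Rosen bridge, which
carries the same charge and leads to an end with asymptotically flat spatial
metric.

In case {\rm(c)} the MGHD extends, as a smooth solution, to a spacetime in
which $q$ is an interior point. Both the nucleated singularity and the
singularity from infinity are visible in this extension.
\end{theorem}

\pf We describe the data by the reduced variables of Appendix~\ref{app:con}.
These are an $n$-dimensional metric $g$, its extrinsic curvature $K$, scalars
$\Phi$ with normal derivative $\Pi$, and a divergence-free flux vector $B$. We
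give two directions of $T^p$ opposite extra expansion rates, by adding a term
$\sigma E'$ to $\Pi$. On the initial surface this shear acts as dust of density
$\sigma^2$. It plays the part of the dust envelope in \cite{Ori07}, without any
matter being added to the theory. Where $\Phi$ is constant and $\Pi=\sigma E'$,
the constraints are
\begin{equation}
{\rm div}_gK=d\,{\rm tr}K,\qquad
\sigma^2=R(g)+({\rm tr}K)^2-|K|_g^2-{\cal F},
\label{dust}
\end{equation}
where ${\cal F}$ is the flux energy (\ref{flux}).

Appendix~\ref{app:shell} joins the exact data, across a thin shell on either
side of a given sphere, to data of the form
\begin{equation}
g=\Omega_c^2\,dy^2,\qquad K=k_cg,\qquad \Phi={\rm const},\qquad
\Pi=\sigma E',\qquad B=\ep\nabla P .
\label{hom}
\end{equation}
The constants $\Omega_c$ and $k_c$ do not depend on $\ep$, and can be taken
arbitrarily close to $1$ and $-1/[2(n-1)]$. By (\ref{dust}),
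$\sigma^2=n(n-1)k_c^2-{\cal F}$.

(a) Put the shell in $3\le|y|\le4$. In the ball $|y|<6$ the closed flux form
$*B$ equals $d\omega$, with $\omega=O(\ep)$ smooth. Cut off $\omega$ between
$|y|=4$ and $|y|=9/2$. The flux stays closed and ${\cal F}=O(\ep^2)$, so
(\ref{dust}) defines a smooth positive $\sigma$. For $|y|\ge9/2$ the data are
now homogeneous. Identifying opposite faces of the cube $|y^i|\le5$ gives data
on $T^{D-1}$.

(b) Instead of making this identification, we change $K$ for $|y|\ge5$, as in
marginally bound dust collapse. Let $\varrho=\Omega_c|y|$. Let $\chi(\varrho)$
be a cutoff with values in $[0,1]$, equal to $1$ for $|y|\le5$ and to $0$ for
$|y|\ge11/2$. Set
\begin{equation}
V^2=nk_c^2\,\varrho^{-m}\int_0^\varrho\chi^2\tilde\varrho^{\,n-1}
d\tilde\varrho,\qquad
K=-{\rm Hess}_g\!\int V\,d\varrho,\qquad \sigma=\sqrt{n(n-1)}\,|k_c|\,\chi ,
\end{equation}
with $V>0$. Where $|y|\le5$ these formulas give $V=|k_c|\varrho$ and $K=k_cg$,
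so the junction is smooth. A Hessian on flat space satisfies the first
equation in (\ref{dust}). The second holds because
\[
({\rm tr}K)^2-|K|_g^2=(n-1)\,\varrho^{1-n}\frac{d}{d\varrho}(\varrho^mV^2).
\]

For $|y|\ge11/2$ we have $V^2\propto\varrho^{-m}$, which is the
Painlev\'e-Gullstrand slice of the Schwarzschild solution. Since
$V\le|k_c|\varrho$ and $n\ge4$, the maximum of $V$ is at most
$\frac{11}2\Omega_c|k_c|<1$. This part of the slice therefore lies in the
static exterior. There it is the graph of the static time over $\varrho$, with
slope of magnitude $V/(1-V^2)$. Multiplying the slope by a cutoff keeps the
graph spacelike and makes it a static slice at large $\varrho$.

The outward null expansion of the surface $|y|=r$ is a positive multiple of
its expansion in the reduced metric. For $r\le5$, the latter multiplied by $r$
is uniformly close to $n-1-r/2\ge1/2$. For $r\ge5$ it has the sign of $1-V>0$.
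Any closed hypersurface of the slice touches one of these surfaces from inside,
at a point where $|y|$ is largest. By the comparison of mean curvatures, one
of its null expansions is positive there, so it is not trapped.

(c) Let $r=|y-y_l|$, and put a shell in $1/2\le r\le1$ around each brane, with
the exact data outside. For $r\le1/2$ replace the metric in (\ref{hom}) by
\begin{equation}
g=\Omega_c^2\,\Psi^{4/m}dy^2,\qquad \Psi=1+\alpha\,\chi(r)\,r^{-m},
\end{equation}
and keep $K=k_cg$. Now $\chi$ is a cutoff equal to $1$ for $r\le1/4$ and to $0$
for $r\ge1/2$. Since $r^{-m}$ is harmonic, $R(g)=O(\alpha)$ uniformly. The flux
energy is proportional to $\Psi^{-4(n-1)/m}|B|^2$, and so it is bounded by
$C(\alpha)\ep^2$ all the way to $r=0$. Choose $\alpha>0$ small, and then $\ep$
small. Equation (\ref{dust}) gives a smooth positive $\sigma$. The region
$r\to0$ is a complete end with asymptotically flat metric and constant
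dilaton, reached through a minimal sphere.

Finally, apply Theorem~\ref{th:pers}. Let $Z$ and $O$ be the unions of the
closed balls of radius $1$ and $4$ around the branes, and let
$t_1=4^{-m}\ep$. Condition (\ref{buffer}) holds for small $\ep$, because
$t_1-t_0=1+O(\ep)$. Since $m\ge2$, we have $t_*=2\cdot7^{-m}\ep<t_1$. We may
therefore take $\tau(0)<t_1$, and then $\W$ contains both $q$ and the singular
geodesic. \eop

\section{Discussions}
\label{sec:disc}

For a single dynamical brane, the curvature is bounded on the domain of
dependence of every compact set. In this precise sense the violation found in
\cite{MU} originates at infinity. With two or more branes there is a second
mechanism. When the collapse is fast enough, the singularity at a saddle of
$h_1$ forms before any signal from the rest of the singular surface can arrive.
A light ray then joins it to regular points whose entire past is determined by
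a compact region. For two branes the condition is the inequality (\ref{two}),
so no parameter of the solution has to be tuned.

Because the mechanism is local, it needs neither the branes nor the collapsing
asymptotics. By Theorem~\ref{th:data}, it occurs in eleven-dimensional
supergravity on $T^{10}$, and on $T^5\times\R^5$ and $T^2\times\R^8$ with
untrapped Kaluza-Klein asymptotically flat data. Case (c) of that theorem
confirms the expectation of \cite{MU} that the violation does not depend on
the extremal throat, and it requires no exact non-extremal solution. It also
supplies the complete smooth data that were missing for dilatonic branes.

Three questions remain open. We have not shown that the nucleated singularity
is visible from null infinity, so we make no claim about weak cosmic
censorship. In cases (a) and (b) the fields extend smoothly to $q$ from its
past, but we have not shown that the whole MGHD is extendible; that is proved
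for the exact solutions and for case (c). Lastly, Theorem~\ref{th:pers} does
not protect the nucleated singularity against perturbations of the core, nor
the Cauchy horizon against perturbations that extend to infinity. Our results
therefore do not exclude versions of censorship that hold only for generic
data.

\appendix

\section{Constraint equations}
\label{app:con}

We reduce on $T^p$ by writing
\begin{equation}
ds^2=\sum_{A=1}^p\e^{2\beta_A}(dx^A)^2+\e^{-2\beta/(n-1)}\hat g,\qquad
\beta=\sum_A\beta_A .
\end{equation}
The dual field strength $G=\e^{c\phi}*\!F$ is taken to be an $(n-1)$-form on
the reduced spacetime. With $\Phi=(\beta_1,\dots,\beta_p,\phi)$, the reduced
Lagrangian is
\begin{equation}
\hat R-\|\partial\Phi\|^2-\frac12\e^{-c\phi+2m\beta/(n-1)}|G|^2_{\hat g},\qquad
\|\Phi\|^2=\sum_A\beta_A^2+\frac{\beta^2}{n-1}+\frac{\phi^2}2 .
\end{equation}
We take $G$ to be purely spatial initially, $G=*B$, with the flat Hodge star
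of $\R^n$. The form-field constraints then reduce to $\nabla\cdot B=0$, and the
flux carries no momentum. In eleven dimensions the four-form restricted to the
slice is either zero or a form on a five-dimensional space, so the
Chern-Simons term does not contribute. The momentum constraints along $T^p$
hold by reflection symmetry. The remaining constraints are
\begin{equation}
{\rm div}_gK-d\,{\rm tr}K=\langle\Pi,d\Phi\rangle,\qquad
R(g)+({\rm tr}K)^2-|K|_g^2=\|\Pi\|^2+\|d\Phi\|_g^2+{\cal F}.
\label{con}
\end{equation}
Here $K$ is half the future normal derivative of $g$, and ${\cal F}$ is the
flux term of the Lagrangian with its sign reversed.

Define
\[
E=\frac12(a,\dots,a,c),\qquad E'=\frac1{\sqrt2}(1,-1,0,\dots,0),\qquad
\nu=\frac{n}{2(n-1)} .
\]
Then $\|E'\|=1$, $\langle E,E'\rangle=0$ and
\[
\|E\|^2=\frac{pa^2(D-2)}{4(n-1)}+\frac{c^2}8=\frac\nu2 .
\]
For $\Phi=E\ln h$ and $g=\Omega^2dy^2$, the flux energy is
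\begin{equation}
{\cal F}=\frac12h^{-2\nu}\,\Omega^{-2(n-1)}|B|^2 .
\label{flux}
\end{equation}
Now let $h>0$, $k$, $\theta$ and $\sigma$ be arbitrary functions of $y$, and
set
\begin{equation}
g=h^{1/(n-1)}dy^2,\qquad K=kg,\qquad \Phi=E\ln h,\qquad
\Pi=2(n-1)\theta kE+\sigma E' .
\end{equation}
The scalar curvature is
\[
R(g)=h^{-1/(n-1)}\Big[-\frac{\triangle h}h
+\Big(1-\frac{m}{4(n-1)}\Big)\frac{|\nabla h|^2}{h^2}\Big],
\]
and (\ref{con}) becomes
\begin{subequations}
\begin{align}
\nabla k&=-\nu\,\theta k\,\nabla\ln h,
\label{mom}\\
\sigma^2&=n(n-1)(1-\theta^2)k^2
+\frac12h^{-2-1/(n-1)}\big[\,|\nabla h|^2-2h\triangle h-|B|^2\big].
\label{ham}
\end{align}
\end{subequations}
The exact solution (\ref{sol}) corresponds to $\theta=1$, $\sigma=0$,
$k=-\gamma h^{-\nu}/[2(n-1)]$ and, for a suitable orientation, $B=\nabla h_1$.

\section{Interpolation across a shell}
\label{app:shell}

Fix a round sphere that does not pass through a brane, and choose one of its
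sides. Let $d$ be the distance from the sphere on that side. We join the exact
data of (\ref{light}) to the data (\ref{hom}) across $0\le d\le4w$. Choose $w$
so small that the shell avoids the branes and the centre of the sphere, and
that $1-2d+d^2\triangle d\ge1/2$ on it.

We use three smooth functions of $d$:
\begin{itemize}
\item $\rho=\e^{-1/d}$ for $d\le3w$, and $\rho$ is constant for $d\ge4w$;
\item $\zeta=1$ for $d\le w$, and $\zeta=0$ for $d\ge2w$;
\item $\theta=1$ for $d\le2w$, $\theta=0$ for $d\ge3w$, and $0\le\theta\le1$.
\end{itemize}
For $0<d\le3w$ we have
$\triangle\rho=\rho\,d^{-4}(1-2d+d^2\triangle d)>0$. With a small constant
$\kappa>0$, put
\begin{subequations}
\begin{gather}
h=1+\ep\zeta Q-\kappa\rho,\qquad B=\ep\nabla Q,\\
k=-\frac{h^{-\nu}}{2(n-1)}
\exp\Big[\nu\int_0^d\big(1-\theta(\xi)\big)\,
\partial_\xi\ln\big(1-\kappa\rho(\xi)\big)\,d\xi\Big].
\end{gather}
\end{subequations}
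Equation (\ref{mom}) holds, because $h=1-\kappa\rho$ wherever $\theta\ne1$. It
remains to show that the right side of (\ref{ham}) has a smooth square root.

First consider $w\le d\le4w$ at $\ep=0$. For $d\le3w$ the bracket in
(\ref{ham}) is $\kappa^2|\nabla\rho|^2+2\kappa h\triangle\rho>0$, and the other
term is nonnegative. For $d\ge3w$ the right side is $n/[4(n-1)]+O(\kappa)$.
Fix $\kappa$ small enough that this is positive. By compactness, the right
side stays positive on $w\le d\le4w$ for small $\ep$.

For $0<d\le w$ we have $\theta=1$, and the bracket equals
\[
\kappa\,\e^{-1/d}d^{-4}\big[\,2h(1-2d+d^2\triangle d)
-2\ep d^2\,\nabla Q\cdot\nabla d+\kappa\rho\,\big].
\]
For small $\ep$ the last factor is smooth and positive up to $d=0$. Hence
$\sigma$ is $\e^{-1/(2d)}d^{-2}$ times a smooth function. Both $\sigma$ and
$\rho$ extend smoothly by zero across the sphere, where the data become the
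exact ones.

For $d\ge4w$ the functions $h$ and $k$ are constants independent of $\ep$, so
the data have the form (\ref{hom}). As $\kappa$ and $\ep$ tend to zero,
$(h,k)$ converges to $(1,-1/[2(n-1)])$ in $C^1$ on the shell. This is the
closeness used in Sec.~\ref{sec:data}.

\end{document}
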